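\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{A short explicit proof that $12/25$ is a non-jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A number $\alpha\in[0,1)$ is a jump for $r$ if some interval $(\alpha,\alpha+c)$ contains no Tur\'an density of a family of $r$-uniform graphs. Frankl and R\"odl discovered that non-jumps exist for all $r\ge3$. Using their probabilistic method and a constrained optimisation, Yan and Peng proved that $\frac{12}{25}$ is a non-jump for $r=3$, and hence that $\frac{54r!}{25r^r}$ is a non-jump for all $r\ge3$. In this paper we give a short, self-contained proof which needs neither ingredient. From a toroidal grid we build explicit $3$-graphs whose Lagrangians tend to $\frac2{25}$ from above, and we verify this by completing a square and applying the Cauchy--Schwarz inequality. In a separate section we also shorten the proof for the irrational non-jumps of Yan and Peng.

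\medskip
{\em Keywords}: non-jump, Lagrangian, Tur\'an density, hypergraph
\end{abstract}

\section{Introduction}

An {\em $r$-graph} $G$ consists of a finite set $V(G)$ and a family $E(G)$ of $r$-element subsets of $V(G)$. Its {\em density} is $|E(G)|/\binom{|V(G)|}{r}$. The {\em Tur\'an density} of a family $\mathcal F$ of $r$-graphs is the limit, as $n\to\infty$, of the largest density of an $n$-vertex $r$-graph containing no member of $\mathcal F$. Gaps in the set of Tur\'an densities are described by the following notion.

\begin{defi}\label{jump}
A number $\alpha\in[0,1)$ is a {\em jump} for $r$ if there is $c>0$ with this property: for all $\epsilon>0$ and $s\ge r$, every sufficiently large $r$-graph of density at least $\alpha+\epsilon$ has an $s$-vertex subgraph of density at least $\alpha+c$. Otherwise $\alpha$ is a {\em non-jump}.
\end{defi}

For $r=2$ all numbers are jumps, by the Erd\H os--Stone theorem \cite{ES}. For $r\ge3$, Erd\H os \cite{E64} proved this for the numbers below $r!/r^r$, and he conjectured it for the rest. The first counterexamples are due to Frankl and R\"odl \cite{FR}. Later, Frankl, Peng, R\"odl and Talbot \cite{FPRT} found the non-jump $\frac59$ for $r=3$, and Yan and Peng lowered this value.

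\begin{theo}[\cite{YP}]\label{main}
The number $\frac{12}{25}$ is a non-jump for $r=3$.
\end{theo}

By a lifting argument of Peng \cite{Peng}, which we include in Lemma \ref{crit}, this extends to all uniformities.

\begin{coro}[\cite{YP}]\label{allr}
For each $r\ge3$, the number $\frac{54r!}{25r^r}$ is a non-jump.
\end{coro}

The proof in \cite{YP} has four steps. It characterises jumps by finite forbidden families, plants a random locally sparse $3$-graph in a fixed pattern, compresses the planted edges, and solves a four-variable optimisation problem by a case analysis of the Karush--Kuhn--Tucker conditions. Shaw \cite{Shaw} combined the first three steps into a general criterion, which leaves the optimisation to be done for each pattern, and obtained the non-jump $0.4552\ldots$. Liu and Mubayi \cite{LM} reached $\frac49$. Liu and Pikhurko \cite{LP} used Ramanujan graphs to find intervals of non-jumps, and Li and Liu \cite{LL} showed that the whole of $[\frac49,1)$ consists of non-jumps for $r=3$. The last result contains the theorems stated here; we do not use it. For recent progress on larger $r$, see \cite{GS}.

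Our contribution is a proof of Theorem \ref{main} that avoids all four steps. For each positive multiple $m$ of $4$ we write down a $3$-graph $G_m$ whose Lagrangian satisfies
\begin{equation}\label{goal}
\frac2{25}<\lambda(G_m)\le\frac2{25}+\frac1{4m}.
\end{equation}
The theorem and its corollary then follow from Definition \ref{jump}. Only classical inequalities are quoted.

Several ideas are borrowed. The dense part of $G_m$ is the pattern of Yan and Peng. Outweighing an error of order $1/n$ by a sparse set of extra edges is the idea of Frankl and R\"odl. The closest precedent for the explicit construction is \cite{LP}, where Lagrangians are made to approach a limit from above by using expanders as link graphs. Here the links are square grids, and in place of expansion we use a discrete form of Nash's inequality \cite{Nash}, proved by the row-and-column argument of Ladyzhenskaya \cite{Lad}.

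Yan and Peng also found a sequence of irrational non-jumps.

\begin{theo}[\cite{YP}]\label{irr}
For each integer $k\ge2$, the number
\[
\alpha_k=\frac{4k^4-6k^3+2k+(4k^2-k)\sqrt{4k-1}}{(2k^2+1)^2}
\]
is a non-jump for $r=3$.
\end{theo}

Section \ref{prelim} contains two short lemmas, and Section \ref{secmain} proves Theorem \ref{main} and Corollary \ref{allr}. Section \ref{secirr}, which is not needed for these, proves Theorem \ref{irr}. There we keep the Frankl--R\"odl method and simplify only the estimates.

\section{Preliminaries and sketch of the proof}\label{prelim}

A {\em feasible vector} on a finite set is an assignment of non-negative weights with sum $1$.

\subsection{An inequality on the torus}

For $m\ge3$, the {\em torus} $T_m$ is the graph on $\mathbb Z_m^2$ in which two vertices are adjacent if they differ by $(\pm1,0)$ or $(0,\pm1)$. It is $4$-regular. Its $m$ rows and $m$ columns, which we call {\em lines}, are cycles that partition its edges.

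\begin{lemma}\label{nash}
If $\vec p$ is a feasible vector on $T_m$ and $q=\sum_v p_v^2$, then
\[
2\sum_{uv\in E(T_m)}p_up_v\le 4q-2q^2+\frac4m .
\]
\end{lemma}

\begin{proof}
The left side equals $4q-D$, where $D=\sum_{uv\in E(T_m)}(p_u-p_v)^2$. So we must show that $D/2\ge q^2-2/m$.

Let $M_\ell$ be the maximum of $p_v^2$ on the line $\ell$. The minimum on $\ell$ is at most the average, and two edge-disjoint arcs of $\ell$ lead from the minimum to the maximum. Hence
\[
M_\ell\le\frac1m\sum_{v\in \ell}p_v^2+\frac12\sum_{uv\in E(\ell)}|p_u-p_v|\,(p_u+p_v).
\]
Sum over all lines. By Cauchy--Schwarz and $\sum_{uv\in E(T_m)}(p_u+p_v)^2\le8q$, we get $\sum_\ell M_\ell\le 2q/m+\sqrt{2qD}$. On the other hand, Jensen's inequality gives $q^3=(\sum_v p_v\cdot p_v)^3\le\sum_v p_v\cdot p_v^3$. Each vertex is the intersection of one row and one column, so
\[
q^3\le\sum_vp_v^4\le\Big(\sum_{\text{rows }\ell}M_\ell\Big)\Big(\sum_{\text{columns }\ell}M_\ell\Big)
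\le\Big(\frac12\sum_\ell M_\ell\Big)^2\le\Big(\frac qm+\sqrt{\frac{qD}2}\Big)^2 .
\]
As $0<q\le1$, this yields $\sqrt{D/2}\ge q-1/m$. If $q\ge 1/m$, squaring gives $D/2\ge q^2-2/m$. If $q<1/m$, that inequality is trivial.
\end{proof}

\subsection{Lagrangians and non-jumps}

For an $r$-graph $G$ and a vector $\vec x$ indexed by $V(G)$, let
\[
\lambda(G,\vec x)=\sum_{e\in E(G)}\prod_{v\in e}x_v .
\]
The {\em Lagrangian} $\lambda(G)$ is the maximum of $\lambda(G,\vec x)$ over feasible $\vec x$. A {\em blow-up} of $G$ replaces each vertex by a class of vertices, and each edge by all $r$-sets that meet each of its $r$ classes. A blow-up with class sizes $(n_v)$ has $\lambda(G,(n_v))$ edges. Thus, for feasible $\vec x$, the blow-ups with class sizes $\lfloor Nx_v\rfloor$ have density tending to $r!\lambda(G,\vec x)$ as $N\to\infty$.

The next lemma is a standard criterion (compare \cite{FR,Shaw}), combined with the lifting of \cite{Peng}.

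\begin{lemma}\label{crit}
Let $0<\beta<\frac16$. Suppose that for all $\delta>0$ and $s\ge3$ there is a $3$-graph $G$ such that
\begin{enumerate}
\item[(i)] $\lambda(G)>\beta$, and
\item[(ii)] $\lambda(G,\vec x)\le\beta+\delta$ for every feasible $\vec x$ with at most $s$ non-zero entries.
\end{enumerate}
Then $\alpha=27\beta\, r!/r^r$ is a non-jump for every $r\ge3$. In particular, $6\beta$ is a non-jump for $r=3$.
\end{lemma}

\begin{proof}
Given $c>0$, choose $\delta$ small and $s\ge r$ large so that $27(\beta+\delta)(s/r)^r<(\alpha+c)\binom sr$, and take the corresponding $G$. Form an $r$-graph $H$ by adding the same $r-3$ new vertices to every edge of $G$. A feasible vector on $H$ has the form $(a\vec x,w_1,\dots,w_{r-3})$ with $\vec x$ feasible on $G$. By the AM--GM inequality, its value is
\[
a^3w_1\cdots w_{r-3}\,\lambda(G,\vec x)\le 27r^{-r}\lambda(G,\vec x),
\]
with equality when $a=3/r$ and all $w_j=1/r$.

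By (i), $r!\lambda(H)>\alpha$. So for some $\epsilon>0$ there are arbitrarily large blow-ups of $H$ of density at least $\alpha+\epsilon$. Consider $s$ vertices of such a blow-up, $s_v$ of them in the class of $v$. By (ii), they span $s^r\lambda(H,(s_v/s))\le27(\beta+\delta)(s/r)^r$ edges, which is a density below $\alpha+c$. Hence no $c>0$ satisfies Definition \ref{jump}.
\end{proof}

\subsection{Sketch of the proof of Theorem \ref{main}}

Take a list of graphs $L_i$ on a common vertex set $Y$. A feasible vector on $Y$ gives each $L_i$ a weighted edge density $\rho_i$.

{\em Step 1.} We turn the list into a $3$-graph. Completing a square shows that its Lagrangian is slightly above $\frac2{25}$, provided that the maximum of $\sum_i\rho_i^2$ is slightly above $1$ and one side condition holds.

{\em Step 2.} For the list we take the complete graph, together with a decomposition of a complete bipartite graph into tori. If $q$ is the sum of the squared weights, the complete graph contributes $(1-q)^2$ to $\sum_i\rho_i^2$. For uniform weights the tori contribute $2q$, so the total is $1+q^2>1$. For arbitrary weights, Lemma \ref{nash} removes the excess $q^2$ up to an error of $2/m$.

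\section{Proof of Theorem \ref{main}}\label{secmain}

Let $m$ be a positive multiple of $4$, let $n=m^2$, and let $Y=\mathbb Z_m^2$. Given graphs $L_0,L_1,\dots$ on $Y$ and a feasible vector $\vec p$ on $Y$, write
\[
\rho_i=2\sum_{uv\in E(L_i)}p_up_v\in[0,1].
\]
The following lemma is proved in Section \ref{seclinks}.

\begin{lemma}\label{links}
There are graphs $L_0,\dots,L_{n/8}$ on $Y$ such that
\begin{enumerate}
\item[(a)] $\sum_i\rho_i^2\le1+\frac2m$ for every feasible $\vec p$;
\item[(b)] $\sum_i\rho_i^2=1+\frac1{n^2}$ and $\sum_i\rho_i<\frac32$ when $\vec p$ is uniform.
\end{enumerate}
\end{lemma}

Append $9n^2$ edgeless graphs to this list, and let $Z$ be the index set of the extended list. The $3$-graph $G_m$ has vertex set $Y\sqcup Z$, and its edges are
\begin{itemize}
\item all triples with one vertex in $Y$ and two in $Z$;
\item all triples $\{u,v,i\}$ with $i\in Z$ and $uv\in E(L_i)$.
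\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{allr}]
By Lemma \ref{crit} with $\beta=\frac2{25}$, it is enough to prove (\ref{goal}). A feasible vector $\vec x$ on $G_m$ gives weight $yp_v$ to $v\in Y$ and weight $z_i$ to $i\in Z$, where $\vec p$ is feasible on $Y$ and $\sum_iz_i=1-y$. Then
\begin{equation}\label{poly}
2\lambda(G_m,\vec x)=y\Big((1-y)^2-\sum_iz_i^2\Big)+y^2\sum_iz_i\rho_i .
\end{equation}
Complete the square in each $z_i$, and use the identity $y(1-y)^2+\frac{y^3}4=\frac4{25}-\frac1{100}(2-5y)^2(4-5y)$. This gives
\begin{equation}\label{square}
\begin{split}
2\lambda(G_m,\vec x)-\frac4{25}={}&\frac{y^3}4\Big(\sum_i\rho_i^2-1\Big)\\
&-\frac{(2-5y)^2(4-5y)}{100}-y\sum_i\Big(z_i-\frac{y\rho_i}2\Big)^2 .
\end{split}
\end{equation}

{\em Upper bound.} If $y\le\frac45$, then by (a) the right side of (\ref{square}) is at most $\frac1{2m}$. If $y>\frac45$, then (\ref{poly}) is at most $y(1-y)^2+y^2(1-y)=y(1-y)<\frac4{25}$.

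{\em Lower bound.} Take $\vec p$ uniform, $y=\frac25$, and $z_i=\rho_i/5$ for $0\le i\le n/8$. By (b), the weight $w$ still unassigned satisfies $0<w<\frac35$. Share it equally among the $9n^2$ appended indices, for which $\rho_i=0$. The right side of (\ref{square}) is then
\[
\frac25\Big(\frac1{25n^2}-\frac{w^2}{9n^2}\Big)>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{links}}\label{seclinks}

Split $Y$ into the set $A$ of vectors with even coordinate sum and the set $B$ of those with odd coordinate sum. Let
\[
S=\{(\pm1,0),(0,\pm1)\},\qquad
\Gamma=\{(a,b)\in Y:\ a\equiv b\equiv0\ \text{ or }\ a\equiv b\equiv2 \pmod 4\}.
\]
Then $\Gamma$ is a subgroup of $A$ of order $n/8$, and no two elements of $S$ differ by an element of $\Gamma$. Therefore the $n/8$ translates $t+S$, $t\in\Gamma$, partition $B$.

For each $t\in\Gamma$, form the graph that joins every $u\in A$ to the four vertices of $u+t+S$. Call these graphs $L_1,\dots,L_{n/8}$. They partition the edges of the complete bipartite graph between $A$ and $B$. Each is isomorphic to $T_m$, by the map that fixes $A$ and subtracts $t$ on $B$. Finally, let $L_0$ be the complete graph on $Y$.

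Let $\vec p$ be feasible and $q=\sum_vp_v^2$. Then
\[
\rho_0=1-q,\qquad\sum_{i\ge1}\rho_i=2\Big(\sum_{u\in A}p_u\Big)\Big(\sum_{v\in B}p_v\Big)\le\frac12,
\]
so $\sum_i\rho_i<\frac32$. Applying Lemma \ref{nash} to each $L_i$ with $i\ge1$, we obtain
\[
\sum_i\rho_i^2\le(1-q)^2+\frac12\max_{i\ge1}\rho_i\le(1-q)^2+2q-q^2+\frac2m=1+\frac2m .
\]
If $\vec p$ is uniform, then $q=1/n$ and $\rho_i=4/n$ for $i\ge1$, so
\[
\sum_i\rho_i^2=\Big(1-\frac1n\Big)^2+\frac n8\cdot\frac{16}{n^2}=1+\frac1{n^2}.
\]
This proves the lemma, and completes the proof of Theorem \ref{main} and Corollary \ref{allr}. \qed

\section{Proof of Theorem \ref{irr}}\label{secirr}

We use the pattern of \cite{YP} and the sparse $3$-graphs of \cite{FR}. Fix $k\ge2$ and put
\begin{align*}
F(y)&=6\left[\binom{2k}3\Big(\frac y{2k}\Big)^3+\binom{2k}2\Big(\frac y{2k}\Big)^2(1-y)+\frac{y(1-y)^2}2\right]\\
&=1-(1-y)^3-\frac{3y^2}{2k}+\frac{y^3}{2k^2}.
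\end{align*}
The quadratic $F'(y)=3\big((1-y)^2-\frac yk+\frac{y^2}{2k^2}\big)$ is positive at $0$ and negative at $1$. So the maximum of $F$ on $[0,1]$ is attained at the smaller root of $F'$, namely
\[
y_k=\frac{2k^2+k-k\sqrt{4k-1}}{2k^2+1}\in(0,1),\quad\text{and}\quad
F(y_k)=\frac{2k^2+k-(4k-1)y_k}{2k^2+1}=\alpha_k<1 .
\]

Fix $s\ge3$ and $C>y_k/(2-2y_k)$. For large $t$ there is a $3$-graph $R$ on a $t$-set $X$, with at least $Ct^2$ edges, in which any $j$ vertices span at most $j-2$ edges for $3\le j\le s$. To see this, pick each triple independently with probability $12C/t$. We expect $(2C+o(1))t^2$ edges, and $O(t^j\cdot t^{-(j-1)})=O(t)$ sets of size $j$ that span at least $j-1$ edges. Deleting the edges inside all such sets removes $O(t)$ edges in expectation, so some outcome is as required.

Let $G$ be obtained from $R$ by adding a set $Y$ of $2k$ new vertices and all triples that meet $Y$. If a feasible vector $\vec x$ gives total weight $y$ to $Y$, then Maclaurin's inequality yields
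\begin{equation}\label{irrbound}
\lambda(G,\vec x)\le\frac{F(y)}6-\frac y2\sum_{v\in X}x_v^2+\lambda(R,\vec x|_X),
\end{equation}
with equality if the weights on $Y$ are equal. Taking $y=y_k$ and equal weights within each of $X$ and $Y$, we find
\[
\lambda(G)\ge\frac{\alpha_k}6+\frac{(1-y_k)^2}t\Big(C(1-y_k)-\frac{y_k}2\Big)>\frac{\alpha_k}6 .
\]
Theorem \ref{irr} now follows from Lemma \ref{crit}, with $\beta=\alpha_k/6$, and the next lemma.

\begin{lemma}\label{small}
If a feasible vector $\vec x$ on $G$ has at most $s$ non-zero entries, then $\lambda(G,\vec x)\le\alpha_k/6$.
\end{lemma}

\subsection{Proof of Lemma \ref{small}}

Number $X$ so that $x_1\ge x_2\ge\cdots$. List the edges of $R$ of positive weight in non-decreasing order of their largest vertex. By the sparseness of $R$, the first $i$ of them do not all lie in $\{1,\dots,i+1\}$. So the $i$th has weight at most $x_1x_2x_{i+2}$, and $\lambda(R,\vec x|_X)\le x_1x_2(1-y-x_1-x_2)$. Since $\sum_{v\in X}x_v^2\ge2x_1x_2$, inequality (\ref{irrbound}) gives
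\[
6\lambda(G,\vec x)\le F(y)+6x_1x_2(d-x_1-x_2),\qquad\text{where } d=1-2y .
\]
If $d\le0$, the right side is at most $F(y)\le\alpha_k$. If $0<d\le1$, its last term is at most $2d^3/9$ by AM--GM. We have $F'(\frac12)>0$ because $k\ge2$, and $F''\le-3$ on $[0,\frac12]$. By Taylor's theorem, $F(y)\le F(\frac12)-3d^2/8$. Hence
\[
6\lambda(G,\vec x)\le F\Big(\frac12\Big)-\frac{3d^2}8+\frac{2d^3}9\le F\Big(\frac12\Big)\le\alpha_k ,
\]
as required. \qed

\end{document}
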